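\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\nrm}[1]{|\!|\!|#1|\!|\!|}

\title{Large Deviations for SPDEs of Jump Type:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principle of Yang, Zhai and Zhang
for stochastic evolution equations driven by Brownian motions and Poisson random
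measures, under their original hypotheses. The upper bound comes from
conditioning on the rare event and applying Girsanov's theorem. No variational
representation and no tightness argument is needed.
\end{abstract}

\section{Introduction}

This paper deals with the small noise asymptotics of the following equation in a
separable Hilbert space $H$:
\begin{equation}\label{spde}
\begin{split}
X^\epsilon(t)=X_0&-\int_0^t\cA X^\epsilon(s)\,ds
 +\sqrt\epsilon\int_0^t\sigma(s,X^\epsilon(s))\,d\beta(s)\\
&+\epsilon\int_0^t\!\!\int_\XX G(s,X^\epsilon(s-),v)\,
 \widetilde N^{\epsilon^{-1}}(ds\,dv).
\end{split}
\end{equation}
The operator $\cA$ is linear and in general unbounded, $\beta$ is a cylindrical
Brownian motion, and $\widetilde N^{\epsilon^{-1}}$ is a compensated Poisson
random measure of intensity $\epsilon^{-1}dt\,\nu(dv)$. Yang, Zhai and Zhang
\cite[Theorem 3.2]{YZZ} proved that $\{X^\epsilon\}$ satisfies a large deviation
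principle in $D([0,T],H)$.

\medskip
Before their work, additive L\'evy noise had been treated in \cite{RZ}, and
multiplicative noise, in weaker topologies, in \cite{SZ} and \cite{BCD}. The
proofs in \cite{BCD} and \cite{YZZ} verify the weak convergence criterion which
Budhiraja, Dupuis and Maroulas \cite{BDM} derived from their variational
representation, and much of \cite{YZZ} is spent on tightness. The same method
has since reached monotone and locally monotone drifts \cite{Da,XZ,GS}. The
shortest route known to us uses the criterion of Liu, Song, Zhai and Zhang
\cite{LSZZ}, which extends that of \cite{MSZ} to jumps and does not ask for
tightness. Wu and Zhai \cite{WZ} and Wu, Zhai and Zhu \cite{WZZ} follow it for
pure jump equations with far more general drifts than the one in \eqref{spde}.
That route still rests on the variational representation, on a measurable
solution map and the identification of the controlled equation, and on the
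integrability lemmas of \cite{BCD}. In \cite{WZZ} the continuity of the skeleton
equation in the control also takes a time discretization.

\medskip
Our purpose is to prove the theorem of \cite{YZZ} without any of these. Girsanov's
theorem attaches a control $q$ to \emph{every} probability $\QQ\ll\PP$. Under
$\QQ$ the process $X^\epsilon$ itself solves the skeleton equation with control
$q$, up to a martingale of size $\sqrt\epsilon$. By Gronwall's inequality it
stays close to the skeleton $x_q$ as long as the cost of $q$ is bounded. Now let
$A$ be the event that $X^\epsilon$ is far from the level set $\{I\le R\}$ of the
rate function, and take $\QQ=\PP(\,\cdot\,|A)$. The cost must then exceed $R$
with $\QQ$-probability $1-O(\epsilon)$, while Jensen's inequality bounds its mean
by $-\epsilon\log\PP(A)$. This is the upper bound, in a form valid for every
$\epsilon>0$. The same Gronwall estimate gives the lower bound and the compactness
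of the level sets. Besides Girsanov's theorem we use only Doob's inequality and
standard facts on weak convergence in $L^1$ and $L^2$.

\medskip
Several ingredients are borrowed. The bound on the mean cost by the relative
entropy is due to F\"ollmer \cite{Fo}; see L\'eonard \cite{Le} for jumps. It is
the counterpart, in weak formulation, of one half of the representations in
\cite{BoD,BDM}, and we prove the case we need in Lemma \ref{entropy}.
Estimating a probability through the entropy of the conditioned measure goes back
to Csisz\'ar \cite{Cs} and Marton \cite{Mar}, and is developed for large
deviations in \cite{Ma}. The comparison with the skeleton driven by the same
random control is the idea of \cite{MSZ,LSZZ}; see also \cite{Sa}. The simple
controls and the use of Young's inequality follow \cite{BDM,BCD}, and the lower
bound is the classical tilting argument \cite{FW}. Our contribution is to combine
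these into a direct proof.

\medskip
Section 2 recalls Girsanov's theorem and the setting of \cite{YZZ}. Section 3
contains the statement and the whole proof.

\medskip
We use the following notation. The norm of $H$ is $\|\cdot\|$, the
Hilbert--Schmidt norm on $L_2(H)$ is $\|\cdot\|_2$, and
$\|x\|_\infty=\sup_{t\le T}\|x(t)\|$. An orthonormal basis $(e_k)$ of $H$ will be
fixed in Section \ref{sec-spde}. We write $u^k=\langle u,e_k\rangle$, and $\Pi_j$
for the orthogonal projection onto the span of $e_1,\dots,e_j$. The space
$D([0,T],H)$ of c\`adl\`ag paths carries the Skorokhod topology, which is weaker
than the uniform one.

\section{Preliminaries}

\subsection{Large Deviation Principle}

\begin{dfn}
A map $I$ from a Polish space $\mathcal E$ to $[0,\infty]$ is a rate function if
$\{I\le R\}$ is compact for every $R<\infty$. A family $\{X^\epsilon\}$ of
$\mathcal E$-valued random variables satisfies the large deviation principle with
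rate function $I$ if, for all closed $F$ and open $O$,
\[
\limsup_{\epsilon\to0}\epsilon\log\PP(X^\epsilon\in F)\le-\inf_FI,\qquad
\liminf_{\epsilon\to0}\epsilon\log\PP(X^\epsilon\in O)\ge-\inf_OI .
\]
\end{dfn}

\subsection{Poisson Random Measure and Brownian Motion}

Let $\XX$ be a locally compact Polish space, $\nu$ a measure on $\XX$ which is
finite on compact sets, and $\XX_j\uparrow\XX$ a sequence of compact sets. Put
$\XX_T=[0,T]\times\XX$ and $\nu_T(dt\,dv)=dt\,\nu(dv)$. We work on a probability
space $(\Omega,\mathcal F_T,\PP)$ with a filtration $(\mathcal F_t)_{t\le T}$
satisfying the usual conditions. It carries independent
$(\mathcal F_t)$-Brownian motions $\beta^k$, $k\ge1$, and an independent
$(\mathcal F_t)$-Poisson random measure $N=N^{\epsilon^{-1}}$ on $\XX_T$ of
intensity $\epsilon^{-1}\nu_T$. We set $\beta=\sum_k\beta^ke_k$ and
$\widetilde N=N-\epsilon^{-1}\nu_T$.

A \emph{control} is a pair $q=(f,g)$, where $f=(f^k)_{k\ge1}$ is a sequence of
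real measurable functions on $[0,T]$ and $g:\XX_T\to[0,\infty)$ is measurable.
With $l(r)=r\log r-r+1$, its \emph{cost} is
\[
L(q)=\int_0^Tc_q(t)\,dt,\qquad
c_q(t)=\frac12\sum_k|f^k(t)|^2+\int_\XX l(g(t,v))\,\nu(dv).
\]
If $L(q)<\infty$ we identify $f$ with $\sum_kf^ke_k\in L^2([0,T],H)$. Let
$S_R=\{q:L(q)\le R\}$.

The $n$-th \emph{truncation} $q_n=(f_n,g_n)$ of $q$ is defined by
\[
f_n^k=f^k\,1_{\{k\le n,\ |f^k|\le n\}},\qquad
g_n=\begin{cases}(g\vee n^{-1})\wedge n,& v\in\XX_n,\\ 1,& v\notin\XX_n.\end{cases}
\]
As $n$ grows, $g_n$ moves monotonically from $1$ to $g$, so $L(q_n)\uparrow L(q)$
by monotone convergence. A control, possibly random, is \emph{simple} if it equals
its $n$-th truncation for some nonrandom $n$.

\subsection{Girsanov's Theorem}

For a simple predictable control $p=(f,g)$ let
\[
\Lambda(p)=\sqrt\epsilon\int_0^T\langle f,d\beta\rangle-\frac12\int_0^T\|f\|^2dt
+\epsilon\int_{\XX_T}\log g\,dN-\int_{\XX_T}(g-1)\,d\nu_T .
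\]

\begin{thm}\label{girsanov}
Fix $\epsilon>0$.

a) For every probability $\QQ\ll\PP$ there is a predictable control $q=(f,g)$,
called the control of $\QQ$, such that under $\QQ$ the processes
$\hat\beta^k=\beta^k-\epsilon^{-1/2}\int_0^\cdot f^k\,ds$ are well defined
independent $(\mathcal F_t)$-Brownian motions, and $N$ has compensator
$\epsilon^{-1}g\,\nu_T$. We write $\widehat N=N-\epsilon^{-1}g\,\nu_T$.

b) If $p$ is simple and predictable, then $\EE e^{\Lambda(p)/\epsilon}\le1$. If
$p$ is also deterministic, then $e^{\Lambda(p)/\epsilon}\PP$ is a probability
measure whose control is $p$.
\end{thm}

Part a) is \cite[Theorems III.3.17 and III.3.24]{JS}, applied to $N$ and to the
$\beta^k$, together with L\'evy's characterization of Brownian motion. In b),
$e^{\Lambda(p)/\epsilon}$ is the terminal value of a positive local martingale
started at $1$, namely the stochastic exponential of
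$\epsilon^{-1/2}\int\langle f,d\beta\rangle+\int(g-1)\,d\widetilde N$. The
deterministic case is the Cameron--Martin formula together with its Poisson
analogue.

\subsection{SPDEs}\label{sec-spde}

The assumptions are those of \cite{YZZ}. Let $V\subset H\subset V'$ be a Gelfand
triple of separable Hilbert spaces. Let $\cA:V\to V'$ be bounded and linear, and
suppose that for some $\alpha>0$ and $\lambda_0\ge0$,
\begin{equation}\label{coercive}
2\langle\cA u,u\rangle+\lambda_0\|u\|^2\ge\alpha\|u\|_V^2,\qquad u\in V.
\end{equation}
The orthonormal basis $(e_k)$ of $H$ lies in $V$ and satisfies
$\cA^*e_k=\zeta_ke_k$, where $0\le\zeta_1\le\zeta_2\le\cdots\to\infty$. The maps
$\sigma:[0,T]\times H\to L_2(H)$ and $G:[0,T]\times H\times\XX\to H$ are
measurable.

\begin{con}\label{lip}
There is $K\in L^1([0,T],\mathbb R_+)$ such that for all $t$ and all $u,u'\in H$,
\begin{align*}
\|\sigma(t,u)\|_2^2+\int_\XX\|G(t,u,v)\|^2\nu(dv)&\le K(t)(1+\|u\|^2),\\
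\|\sigma(t,u)-\sigma(t,u')\|_2^2+\int_\XX\|G(t,u,v)-G(t,u',v)\|^2\nu(dv)
&\le K(t)\|u-u'\|^2 .
\end{align*}
\end{con}

A solution of \eqref{spde} is an adapted process with paths in
$D([0,T],H)\cap L^2([0,T],V)$ which satisfies the equation tested against every
$\phi\in V$. Existence and pathwise uniqueness under Condition \ref{lip} are
standard; see \cite{Gy,RZ}. We shall only use the test functions $\phi=e_k$, for
which $\langle\cA u,e_k\rangle=\zeta_ku^k$.

\section{Large Deviation Principle}

Let $X_0\in H$ be deterministic and let $X^\epsilon$ solve \eqref{spde}. For a
control $q=(f,g)$ of finite cost put
\[
b_q(t,u)=\sigma(t,u)f(t)+\int_\XX G(t,u,v)\,(g(t,v)-1)\,\nu(dv).
\]
The \emph{skeleton equation} is
\begin{equation}\label{skeleton}
x(t)=X_0-\int_0^t\cA x(s)\,ds+\int_0^tb_q(s,x(s))\,ds .
\end{equation}
We test it against each $e_k$. By Remark \ref{rem-V} below, testing against all
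of $V$ gives the same solution. Define
\[
h_0(t,v)=\sup_u\frac{\|G(t,u,v)\|}{1+\|u\|},\qquad
h_1(t,v)=\sup_{u\ne u'}\frac{\|G(t,u,v)-G(t,u',v)\|}{\|u-u'\|}.
\]

\begin{con}[Exponential integrability]\label{exp}
There is $\delta>0$ such that $\int_Ee^{\delta h_i^2}\,d\nu_T<\infty$ for $i=0,1$
and all Borel sets $E\subset\XX_T$ with $\nu_T(E)<\infty$.
\end{con}

Conditions \ref{lip} and \ref{exp} are in force from now on. Let
$\Psi(a)=e^{\delta a^2}-1$. For every $\lambda>0$ there is $B_\lambda<\infty$
such that
\begin{equation}\label{young}
\delta a^2r\le\Psi(a)+l(r),\qquad
a|r-1|\le B_\lambda\Psi(a)+\lambda^{-1}l(r),\qquad a,r\ge0 .
\end{equation}
Both follow from Young's inequality $yr\le e^y-1+l(r)$, $y\in\mathbb R$. For the
first take $y=\delta a^2$. For the second take $y=\pm\lambda a$, which gives
$\lambda a|r-1|\le e^{\lambda a}-1-\lambda a+l(r)$, and note that
$(e^{\lambda a}-1-\lambda a)/\Psi(a)$ is bounded on $(0,\infty)$.

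\begin{lem}\label{coeff}
There are an integrable function $\kappa\ge K$ on $[0,T]$ and a constant $C$ with
the following properties.

a) If $a(v)$ is either of the quotients
\[
\frac{\|G(t,u,v)\|}{1+\|u\|},\qquad\frac{\|G(t,u,v)-G(t,u',v)\|}{\|u-u'\|},
\]
then $\int_\XX\Psi(a)\,d\nu\le\kappa(t)$.

b) Let $L(q)<\infty$ and $\gamma_q=C(\kappa+c_q)$. For almost every $t$ and all
$u,u'\in H$, the integral defining $b_q(t,u)$ converges absolutely, and
\begin{gather}
\|b_q(t,u)\|\le\gamma_q(t)(1+\|u\|),\qquad
\|b_q(t,u)-b_q(t,u')\|\le\gamma_q(t)\|u-u'\|,\label{drift}\\
\|\sigma(t,u)\|_2^2+\int_\XX\|G(t,u,v)\|^2g(t,v)\,\nu(dv)
\le\gamma_q(t)(1+\|u\|)^2.\label{bracket}
\end{gather}
\end{lem}

\begin{proof}
a) Let $h=h_0\vee h_1$. We claim that $\nu_T(h>n)<\infty$ for some $n$. If not,
since $\nu_T$ is $\sigma$-finite and has no atoms, there are sets
$E_n\subset\{h>n\}$ with $\nu_T(E_n)=n^{-2}$. Their union $E$ has finite measure,
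and $\int_Ee^{\delta h^2}d\nu_T\ge n^{-2}e^{\delta n^2}$ for every $n$. This
contradicts Condition \ref{exp}. Fix $n$ as in the claim. Since $a\le h$,
\[
\Psi(a)\le\delta e^{\delta n^2}a^2+e^{\delta h^2}1_{\{h>n\}},
\]
and $\int a^2d\nu\le K(t)$ by Condition \ref{lip}. So we may take
\[
\kappa(t)=(1+\delta e^{\delta n^2})K(t)
+\int_\XX e^{\delta h(t,v)^2}1_{\{h(t,v)>n\}}\,\nu(dv),
\]
which is integrable by Condition \ref{exp}.

b) For the terms containing $G$, apply \eqref{young} with $\lambda=1$ and
$r=g(t,v)$ to the two quotients, integrate in $v$, and use a). For the terms
containing $\sigma$, use Condition \ref{lip} and
$\sqrt K\,\|f\|\le\frac12K+\frac12\|f\|^2$.
\end{proof}

\begin{remark}
The corresponding estimates in \cite[Lemma 3.1]{YZZ}, quoted from \cite{BCD},
include $h_0,h_1\in L^2(\nu_T)$, and \cite{WZZ} makes this a hypothesis. It does
not follow from Conditions \ref{lip} and \ref{exp}: for the counting measure on
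$\XX=\mathbb N$ and $G(t,u,k)=u^ke_k$ one has $h_0=h_1=1$. Lemma \ref{coeff} does
not need it.
\end{remark}

Put
\[
\Gamma_R=C\Big(\int_0^T\kappa\,dt+R\Big),\qquad\rho_R=(1+\|X_0\|)\,e^{\Gamma_R},
\]
so that $\int_0^T\gamma_q\,dt\le\Gamma_R$ for $q\in S_R$. For a sequence
$m=(m^k)$ of real c\`adl\`ag functions let
\[
\nrm{m}_\tau=\Big(\sum_k\sup_{t\le\tau}|m^k(t)|^2\Big)^{1/2}.
\]
The next result is the estimate on which the rest of the proof is built.

\begin{thm}\label{stability}
Let $q\in S_R$. Equation \eqref{skeleton} has a unique solution
$x_q\in C([0,T],H)$, and $1+\|x_q\|_\infty\le\rho_R$. If $\tau\le T$ and
$y\in D([0,T],H)$ satisfies
\begin{equation}\label{perturbed}
y^k(t)=X_0^k-\zeta_k\int_0^ty^k(s)\,ds+\int_0^tb_q^k(s,y(s))\,ds+m^k(t),
\qquad t\le\tau,\ k\ge1,
\end{equation}
then
\begin{equation}\label{key}
\sup_{t\le\tau}\|y(t)-x_q(t)\|\le2e^{\Gamma_R}\,\nrm{m}_\tau .
\end{equation}
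\end{thm}

\begin{proof}
Let $e^{-t\cA}$ be the contraction of $H$ which multiplies the $k$-th coordinate
by $e^{-\zeta_kt}$. By variation of constants in each coordinate,
\eqref{perturbed} is equivalent to
\[
y(t)=e^{-t\cA}X_0+\int_0^te^{-(t-s)\cA}\,b_q(s,y(s))\,ds+z(t),
\]
where $z^k(t)=m^k(t)-\zeta_k\int_0^te^{-\zeta_k(t-s)}m^k(s)\,ds$. As
$\zeta_k\ge0$, we have $|z^k(t)|\le2\sup_{s\le t}|m^k(s)|$, and hence
$\|z(t)\|\le2\nrm{m}_\tau$ for $t\le\tau$.

When $m=0$, \eqref{drift} shows that the right side is a contraction of
$C([0,T],H)$, with constant $\frac12$, for the norm
$\sup_t\exp(-2\int_0^t\gamma_q)\|y(t)\|$. This gives existence and uniqueness of
$x_q$. Again by \eqref{drift},
\begin{align*}
1+\|x_q(t)\|&\le1+\|X_0\|+\int_0^t\gamma_q\,(1+\|x_q\|)\,ds,\\
\|y(t)-x_q(t)\|&\le2\nrm{m}_\tau+\int_0^t\gamma_q\,\|y-x_q\|\,ds,\qquad t\le\tau .
\end{align*}
Gronwall's inequality yields both bounds.
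\end{proof}

\begin{remark}\label{rem-V}
The function $x=x_q$ is also the solution in the sense of \cite{YZZ}. Indeed, with
$b=b_q(\cdot,x(\cdot))$, the equations for $|x^k|^2$ give
\[
2\sum_k\zeta_k\int_0^T|x^k|^2dt\le\|X_0\|^2+2\int_0^T\|x\|\,\|b\|\,dt<\infty .
\]
By \eqref{coercive}, $\Pi_jx$ is therefore a Cauchy sequence in $L^2([0,T],V)$, so
$x\in L^2([0,T],V)$. By the Lax--Milgram lemma every element of $V'$ has the form
$(\cA+\lambda_0+1)u$ with $u\in V$. Its value at $e_k$ is
$(\zeta_k+\lambda_0+1)u^k$, which vanishes for all $k$ only if $u=0$. So the $e_k$
span a dense subspace of $V$, and \eqref{skeleton} holds against every
$\phi\in V$.
\end{remark}

Define $I:D([0,T],H)\to[0,\infty]$ by
\[
I(x)=\inf\{L(q):\ L(q)<\infty,\ x_q=x\},\qquad\inf\emptyset=\infty .
\]
The first assertion below is the main theorem of \cite{YZZ}. The second is a
by-product of our proof.

\begin{thm}\label{main}
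Under Conditions \ref{lip} and \ref{exp}, $I$ is a rate function, and
$\{X^\epsilon\}_{\epsilon>0}$ satisfies the large deviation principle in
$D([0,T],H)$ with rate function $I$. Moreover, for every $R>0$ there is
$C_R<\infty$ such that for all $\epsilon>0$ and $0<\eta<1$,
\begin{equation}\label{nonasymptotic}
\PP\Big(\inf_{x:\,I(x)\le R}\|X^\epsilon-x\|_\infty>\eta\Big)
\le\exp\Big(-\frac R\epsilon+\frac{R\,C_R}{\eta^2}\Big).
\end{equation}
\end{thm}

We prepare the proof with two propositions and a lemma. Proposition \ref{compact}
is deterministic, Proposition \ref{track} compares $X^\epsilon$ with a skeleton,
and Lemma \ref{entropy} bounds the cost of conditioning.

Write $(f_n,g_n)\rightharpoonup(f,g)$ if $f_n\to f$ weakly in $L^2([0,T],H)$ and
$g_n\to g$ weakly in $L^1([0,T]\times\XX_j,\nu_T)$ for every $j$.

\begin{prp}\label{compact}
a) Every sequence in $S_R$ has a subsequence which converges in this sense to an
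element of $S_R$.

b) If $q_n,q\in S_R$ and $q_n\rightharpoonup q$, then
$\|x_{q_n}-x_q\|_\infty\to0$.
\end{prp}

\begin{proof}
a) The $f_n$ are bounded in $L^2$. Since $l(r)/r\to\infty$, the $g_n$ are
uniformly integrable on each $[0,T]\times\XX_j$. The Dunford--Pettis theorem and a
diagonal argument give a subsequence with a limit $q$. The cost with $\XX$
replaced by $\XX_j$ is convex, and lower semicontinuous on $L^2\times L^1$ by
Fatou's lemma. It is therefore weakly lower semicontinuous, and at most $R$ at
$q$. Let $j\to\infty$.

b) Put $\Sigma(s)=\sigma(s,x_q(s))$ and $\theta(s,v)=G(s,x_q(s),v)$. The function
$x_q$ satisfies \eqref{perturbed} with the control $q_n$ and the perturbation
\[
m_n(t)=\int_0^t\Sigma\,(f-f_n)\,ds+\int_{[0,t]\times\XX}\theta\,(g-g_n)\,d\nu_T .
\]
By \eqref{key} it suffices to show that $\nrm{m_n}_T\to0$. Define $m_{n,j}$ in the
same way from
\[
\Sigma_j=\Pi_j\Sigma,\qquad\theta_j=1_{\{v\in\XX_j,\ \|\theta\|\le j\}}\,\Pi_j\theta .
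\]
For fixed $j$, only the first $j$ coordinates of $m_{n,j}$ can be nonzero. They
tend to $0$ pointwise as $n\to\infty$, by weak convergence. They are
equicontinuous, by the Cauchy--Schwarz inequality and the uniform integrability of
the $g_n$. Hence $\nrm{m_{n,j}}_T\to0$.

Minkowski's inequality gives $\nrm{\int_0^\cdot b\,ds}_T\le\int_0^T\|b\|\,ds$ for
$b\in L^1([0,T],H)$. Put $a_j=\|\theta-\theta_j\|/\rho_R$. Using
$|g-g_n|\le|g-1|+|g_n-1|$ and \eqref{young}, we get for all $n$ and $\lambda>0$
\[
\nrm{m_n-m_{n,j}}_T\le2\sqrt{2R}\,\Big(\int_0^T\|\Sigma-\Sigma_j\|_2^2\,ds\Big)^{1/2}
+2\rho_R\Big(B_\lambda\int_{\XX_T}\Psi(a_j)\,d\nu_T+\frac R\lambda\Big).
\]
We have $a_j\le\|\theta\|/(1+\|x_q(s)\|)$ and $a_j\to0$ pointwise. By Condition
\ref{lip}, Lemma \ref{coeff} a) and dominated convergence, both integrals tend to
$0$ as $j\to\infty$. Thus $\limsup_n\nrm{m_n}_T\le2\rho_RR/\lambda$, and $\lambda$
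is arbitrary.
\end{proof}

If $q$ is a predictable control, we define $x_q$ path by path on
$\{L(q)<\infty\}$. It is measurable, being the limit of the Picard iterates.

\begin{prp}\label{track}
For every $R>0$ there is $C_R<\infty$ with the following property. Let
$\epsilon>0$, and let $\QQ\ll\PP$ have a control $q$ with $L(q)<\infty$,
$\QQ$-a.s. Then for $0<\eta<1$,
\[
\QQ\big(L(q)\le R,\ \|X^\epsilon-x_q\|_\infty>\eta\big)\le C_R\,\epsilon/\eta^2 .
\]
\end{prp}

\begin{proof}
Write $X=X^\epsilon$. In \eqref{spde}, tested against $e_k$, substitute
\[
\sqrt\epsilon\,d\beta=\sqrt\epsilon\,d\hat\beta+f\,ds,\qquad
\epsilon\widetilde N=\epsilon\widehat N+(g-1)\nu_T .
\]
This shows that, $\QQ$-a.s., $X$ satisfies \eqref{perturbed} on $[0,T]$ with the
$\QQ$-local martingales
\[
m^k(t)=\sqrt\epsilon\int_0^t\langle\sigma(s,X(s))\,d\hat\beta(s),e_k\rangle
+\epsilon\int_0^t\!\!\int_\XX G^k(s,X(s-),v)\,\widehat N(ds\,dv).
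\]
To justify the substitution, make it first with $\sigma\Pi_j$ and $G1_{\XX_j}$ in
place of $\sigma$ and $G$ in the integrands, where it is just linearity. Then let
$j\to\infty$. Each term converges in $\QQ$-probability, by Lemma \ref{coeff} and
because convergence in $\PP$-probability implies convergence in
$\QQ$-probability.

Let
\[
\tau=T\wedge\inf\Big\{t:\ \int_0^tc_q\,ds>R\ \text{ or }\ \|X(t)\|>\rho_R\Big\}.
\]
Then $\int_0^\tau\gamma_q\,ds\le\Gamma_R$ and $\|X(s)\|\le\rho_R$ for $s<\tau$.
Doob's inequality in each coordinate, the It\^o isometry and \eqref{bracket} give
\[
\EE_\QQ\nrm{m}_\tau^2\le4\sum_k\EE_\QQ|m^k(\tau)|^2
\le4\epsilon\,\Gamma_R(1+\rho_R)^2 .
\]
Suppose that $L(q)\le R$ and $2e^{\Gamma_R}\nrm{m}_\tau\le\eta$. By \eqref{key},
$\|X-x_q\|\le\eta$ on $[0,\tau]$. In particular
$\|X(\tau)\|\le\rho_R-1+\eta<\rho_R$, which forces $\tau=T$ by right continuity.
So the probability in the statement is at most
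$\QQ(2e^{\Gamma_R}\nrm{m}_\tau>\eta)$. Chebyshev's inequality gives the claim with
$C_R=16\,e^{2\Gamma_R}\Gamma_R(1+\rho_R)^2$.
\end{proof}

If $\QQ$ has the control $(f,g)$ and $p=(f',g')$ is simple and predictable, the
same substitution gives, $\QQ$-a.s.,
\begin{equation}\label{likelihood}
\Lambda(p)=\int_0^T\Big(\langle f',f\rangle-\frac12\|f'\|^2\Big)dt
+\int_{\XX_T}(g\log g'-g'+1)\,d\nu_T+\xi,
\end{equation}
where
$\xi=\sqrt\epsilon\int_0^T\langle f',d\hat\beta\rangle
+\epsilon\int_{\XX_T}\log g'\,d\widehat N$.

\begin{lem}\label{entropy}
If $\PP(A)>0$, the control $q$ of $\QQ=\PP(\,\cdot\,|A)$ satisfies
\[
\EE_\QQ L(q)\le-\epsilon\log\PP(A).
\]
\end{lem}

\begin{proof}
Take for $p$ in \eqref{likelihood} the truncation $q_n=(f_n,g_n)$ of $q$. Since
$\langle f_n,f\rangle=\|f_n\|^2$ and $(g-g_n)\log g_n\ge0$, we get
$\Lambda(q_n)\ge L(q_n)+\xi$. The integrands in $\xi$ are bounded, and
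$N([0,T]\times\XX_n)$ is $\QQ$-integrable because $\QQ\le\PP/\PP(A)$. Hence
$\EE_\QQ\xi=0$. By Jensen's inequality and Theorem \ref{girsanov} b),
\[
\exp\big(\EE_\QQ L(q_n)/\epsilon\big)\le\EE_\QQ e^{\Lambda(q_n)/\epsilon}
\le\frac{\EE e^{\Lambda(q_n)/\epsilon}}{\PP(A)}\le\frac1{\PP(A)} .
\]
Now let $n\to\infty$ and recall that $L(q_n)\uparrow L(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Rate function.} By Proposition \ref{compact}, each set
$\{x_q:q\in S_R\}$ is compact for the uniform norm. So is
$\{I\le R\}=\bigcap_{R'>R}\{x_q:q\in S_{R'}\}$, which is then also compact in
$D([0,T],H)$.

\medskip
\textbf{Upper bound.} Let $A$ be the event in \eqref{nonasymptotic}. We may assume
$\PP(A)>0$. Let $q$ be the control of $\QQ=\PP(\,\cdot\,|A)$. By Lemma
\ref{entropy}, $L(q)<\infty$, $\QQ$-a.s. On $A\cap\{L(q)\le R\}$ we have
$I(x_q)\le R$, and therefore $\|X^\epsilon-x_q\|_\infty>\eta$. Since $\QQ(A)=1$,
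Proposition \ref{track} gives $\QQ(L(q)\le R)\le C_R\epsilon/\eta^2$. By Lemma
\ref{entropy},
\[
-\epsilon\log\PP(A)\ge\EE_\QQ L(q)\ge R\,(1-C_R\epsilon/\eta^2),
\]
which is \eqref{nonasymptotic}.

Now let $F$ be closed and $0<R<\inf_FI$; if $\inf_FI=0$ there is nothing to prove.
For the uniform norm, $F$ is closed and disjoint from the compact set
$\{I\le R\}$, so their distance exceeds some $\eta\in(0,1)$. By
\eqref{nonasymptotic},
$\limsup_{\epsilon\to0}\epsilon\log\PP(X^\epsilon\in F)\le-R$. Let
$R\uparrow\inf_FI$.

\medskip
\textbf{Lower bound.} Let $O$ be open, and let $q=(f,g)$ be a deterministic
control of finite cost with $x_q\in O$. We must show that
\begin{equation}\label{lower}
\liminf_{\epsilon\to0}\epsilon\log\PP(X^\epsilon\in O)\ge-L(q).
\end{equation}
The truncations satisfy $L(q_n)\le L(q)$, and $q_n\rightharpoonup q$ by dominated
convergence. By Proposition \ref{compact} b), $x_{q_n}\in O$ for large $n$. So we
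may assume that $q$ is simple. Then
$\QQ^\epsilon=e^{\Lambda(q)/\epsilon}\PP$ has the control $q$, and
\eqref{likelihood} reads $\Lambda(q)=L(q)+\xi$, with
\[
\EE_{\QQ^\epsilon}\xi^2=\epsilon\Big(\int_0^T\|f\|^2dt
+\int_{\XX_T}g\,(\log g)^2\,d\nu_T\Big)\longrightarrow0 .
\]
Fix $\eta>0$ and let $E_\epsilon=\{X^\epsilon\in O,\ \Lambda(q)\le L(q)+\eta\}$.
The set $O$ contains a uniform ball around $x_q$. So Proposition \ref{track} and
the last display give $\QQ^\epsilon(E_\epsilon)\to1$. Finally,
\[
\PP(X^\epsilon\in O)\ge\EE_{\QQ^\epsilon}\big[e^{-\Lambda(q)/\epsilon}1_{E_\epsilon}\big]
\ge e^{-(L(q)+\eta)/\epsilon}\,\QQ^\epsilon(E_\epsilon).
\]
Letting $\epsilon\to0$ and then $\eta\to0$ proves \eqref{lower}.
\end{proof}

\begin{remark}
The proof used $\zeta_k\ge0$ but not $\zeta_k\to\infty$, so no compactness of the
semigroup is involved. It also shows that the two bounds hold for all Borel sets
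which are closed, respectively open, for the uniform norm.
\end{remark}

\end{document}
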